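\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{theore}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rrema}[theore]{Remark}
\numberwithin{equation}{subsection}
\newcommand\cu{\underline{C}}
\newcommand\du{\underline{D}}
\newcommand\au{\underline{A}}
\newcommand\bu{\underline{B}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\hrt{{\underline{Ht}}}
\newcommand\cc{\mathcal{C}}
\newcommand\cg{\mathcal{G}}
\newcommand\cw{\mathcal{W}}
\newcommand\uu{\mathcal{U}}
\newcommand\z{\mathbb{Z}}
\newcommand\opp{^{op}}
\newcommand\perpp{{}^{\perp}}
\DeclareMathOperator\obj{Obj}
\DeclareMathOperator\map{Map}
\DeclareMathOperator\ext{Ext}
\DeclareMathOperator\homm{Hom}
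\DeclareMathOperator\imm{Im}
\DeclareMathOperator\ke{Ker}
\DeclareMathOperator*\colim{colim}

\begin{document}
\title{On the $t$-structures that possess adjacent weight structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko proved that a weight structure $w$ on a triangulated category $\cu$ with the
Brown representability property has an adjacent $t$-structure $t$ if and only if $w$ is
smashing. We determine which $t$-structures arise in this way, and so turn his theorem
into a bijection. No non-degeneracy is assumed.

In general, $t$ arises if and only if $\cu_{t\ge 0}$ is preenveloping and the heart of $t$
has enough projectives. If $\cu$ is compactly generated and comes from a stable
$\infty$-category, then it suffices that $\cu_{t\ge 0}$ is closed under products and the
heart has enough projectives. This simpler description is false under Brown
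representability alone. If a weakly compact cardinal exists, then it is false even when
both $\cu$ and $\cu\opp$ satisfy Brown representability.

The main tools are telescopes of almost idempotent endomorphisms and a Kaplansky-type
theorem for derived projective objects.
\end{abstract}

\tableofcontents

\section*{Introduction}

The subject of this paper is the correspondence between weight structures and
$t$-structures on a triangulated category $\cu$.

Recall that $t$-structures were defined in \cite{bbd}, and weight structures in \cite{bws}
and \cite{konk}. A weight structure $w$ and a $t$-structure $t$ are {\it adjacent} if
$\cu_{w\ge 0}=\cu_{t\ge 0}$; each of them then determines the other. The main theorem of
\cite{bon} says that if $\cu$ satisfies Brown representability, then $w$ has an adjacent
$t$-structure exactly when $w$ is {\it smashing}, that is, when $\cu_{w\ge 0}$ is closed
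under coproducts. It also identifies the heart $\hrt$ with the category of
product-preserving additive functors from $\hw\opp$ to abelian groups.

Thus there is an injective map $w\mapsto t$, and one would like to know its image. Every
$t$ in the image is {\it cosmashing} ($\cu_{t\ge 0}$ is closed under products), and its heart
has enough projectives. The best statement one could hope for is the following.

\begin{quote}
$(*)$\quad Every cosmashing $t$-structure on $\cu$ whose heart has enough projectives
possesses an adjacent weight structure.
\end{quote}

The known results in this direction restrict $t$ further. For a cosmashing $t$ with enough
projectives, Theorem 5.2.2(II) of \cite{bon} uses dual Brown representability to construct a
weight structure, but only on the localizing subcategory $\tilde{\cu}$ generated by
$\cu_{t\ge 0}$. Remark 5.2.5(1) of ibid.\ reaches the whole of $\cu$ if, in addition, $\cu$ is
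well generated and $t$ is both right non-degenerate and generated by a set. The passage from
$\tilde{\cu}$ to $\cu$ is raised as a problem in Remark 5.3.4(2) of ibid.

We describe the image in full. A class of objects is {\it preenveloping} if every object of
$\cu$ has a morphism into this class through which all other such morphisms factor. The
remaining terms are recalled in \S\ref{sprel}.

\begin{theore}[See Theorems \ref{tcrit}, \ref{twg}, and \ref{tpres}]\label{tmain}
Let $\cu$ be a triangulated category that has coproducts and satisfies Brown
representability.

I. Adjacency is a bijection between the smashing weight structures on $\cu$ and those
$t$-structures for which $\cu_{t\ge 0}$ is preenveloping and $\hrt$ has enough projectives.

II. Let $\cu$ be well generated. Then these are exactly the cosmashing $t$-structures that
are generated by a set and have enough projectives in the heart. If $\cu$ also satisfies
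dual Brown representability, then they are exactly the cosmashing $t$-structures whose heart
has a projective generator.

III. Let $\cu$ be the homotopy category of a presentable stable $\infty$-category. Then these
are exactly the cosmashing $t$-structures with enough derived projectives. If $\cu$ also
satisfies dual Brown representability (for instance, if it is compactly generated), then they
are exactly the cosmashing $t$-structures whose heart has enough projectives.
\end{theore}

So $(*)$ is true, with no condition on $t$, in the derived category of any ring or small dg
category and in the stable homotopy category. On the other hand, it cannot be deduced from
representability properties.

\begin{theore}[See Theorems \ref{tex1} and \ref{tex2}]\label{tcounter}
1. There is a category $\cu$ that satisfies Brown representability and violates $(*)$. The
offending $t$-structure is non-degenerate, and its heart has a projective generator.

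2. If there is a weakly compact cardinal, then $(*)$ fails for a category $\cu$ such that
$\cu\opp$ is compactly generated. This $\cu$ satisfies both Brown representability and its dual.
\end{theore}

\begin{rrema}
1. The passage from $w$ to $t$ in Theorem \ref{tmain} is Bondarko's theorem. What is new here
is the passage from $t$ to $w$. For part I it needs nothing but countable coproducts.

2. Non-degenerate cosmashing $t$-structures with a projective generator in the heart were
identified with silting $t$-structures in \cite[\S4]{nsz}; see also \cite{amv}. Weight
structures on presentable stable $\infty$-categories were recently studied in \cite{np}, where
it is shown that any set of objects generates one, and in \cite[Appendix C]{lls}, which gives
a sufficient condition for adjacency under the assumption of generation by projective objects.

3. The cases that we do not settle are listed in Remark \ref{ropen}.
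\end{rrema}

The paper is arranged as follows. In \S\ref{sprel} we fix notation and state the results that
we quote. In \S\ref{scrit} we prove the general criterion for adjacency. In \S\ref{swg} we treat
well generated categories and then presentable ones. The counterexamples are constructed in
\S\ref{sex}, and \S\ref{smore} contains further comments on the literature.

\section{Preliminaries}\label{sprel}

In \S\ref{snot} we give definitions and list the quoted results. In \S\ref{sdp} we discuss
derived projective objects.

\subsection{Notation and quoted results}\label{snot}

We use the homological conventions of \cite{bon}. All (co)products are small and all
categories are locally small.

\begin{itemize}
\item $\cu(X,Y)$ is the group of morphisms, and $X\perp Y$ means that it vanishes. For a class
$S$ we write $S^\perp$ and $\perpp S$ for its right and left orthogonals. The class $S\star S'$
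consists of those $X$ that fit into a distinguished triangle $Y\to X\to Y'\to Y[1]$ with
$Y\in S$ and $Y'\in S'$. This operation is associative.

\item For a $t$-structure $t$ we have $\cu_{t\ge n}=\cu_{t\ge 0}[n]$,
$\cu_{t\le n}=\cu_{t\le 0}[n]$, and $\cu_{t\ge 1}=\perpp\cu_{t\le 0}$. The truncation functors
are $t_{\ge n}$ and $t_{\le n}$, the heart is $\hrt$, and $H_n:\cu\to\hrt$ is the $n$th homology.
We say that $t$ is {\it non-degenerate} if $\bigcap_n\cu_{t\ge n}=\bigcap_n\cu_{t\le n}=\{0\}$,
and that it is {\it generated by} $S$ if $\cu_{t\le -1}=(\bigcup_{i\ge 0}S[i])^\perp$.

\item A weight structure $w$ is a pair of retraction-closed classes with
$\cu_{w\le 0}\subset\cu_{w\le 0}[1]$, $\cu_{w\ge 0}[1]\subset\cu_{w\ge 0}$,
$\cu_{w\le 0}\perp\cu_{w\ge 0}[1]$, and $\obj\cu=\cu_{w\le 0}\star\cu_{w\ge 0}[1]$. It follows
that $\cu_{w\le 0}=\perpp(\cu_{w\ge 0}[1])$.

\item An {\it $S$-preenvelope} of $M$ is a morphism $M\to X$, $X\in S$, through which every
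morphism from $M$ to an element of $S$ factors.

\item $\cu$ satisfies {\it Brown representability} if it has coproducts and every cohomological
functor into abelian groups that turns coproducts into products is representable. It satisfies
{\it dual Brown representability} if this holds for $\cu\opp$.

\item The {\it telescope} $T$ of an endomorphism $e$ of $X$ is the homotopy colimit of
$X\xrightarrow{e}X\xrightarrow{e}\cdots$. It is a cone of an endomorphism of
$\coprod_{\mathbb N}X$, and for every $Z$ there is an exact sequence
\begin{equation}\label{emil}
0\to\varprojlim{}^1\,\cu(X,Z[-1])\to\cu(T,Z)\to\varprojlim\cu(X,Z)\to 0,
\end{equation}
where all transition maps are $e^*$.
\end{itemize}

Whenever $t$ is fixed we abbreviate
$$V_n=\cu_{t\ge n},\qquad U_n=\perpp V_{n+1},\qquad V_\infty=\textstyle\bigcap_n V_n.$$
These classes are closed under extensions, retracts, and existing coproducts. A weight structure
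adjacent to $t$ can only be $(U_0,V_0)$. So it exists if and only if $\obj\cu=U_0\star V_1$.

We rely on the following results.

\begin{pr}\label{pquote}
1. If $\cu$ satisfies Brown representability, then a weight structure on $\cu$ has an adjacent
$t$-structure if and only if it is smashing \cite[Theorem 3.2.3]{bon}.

2. A well generated category has a set $\cg$ of objects with $\cg^\perp=\{0\}$, has products, and
satisfies Brown representability. A compactly generated one also satisfies dual Brown
representability \cite[\S8]{neebook}. The homotopy category of a presentable stable
$\infty$-category is well generated (\cite{ros} together with \cite[Proposition A.3.7.6]{htt}).

3. Let $\cu$ be well generated and let $t$ be generated by a set. Then for every $M$ there is a
set $S_M\subset V_0$ such that each morphism from $M$ to an element of $V_0$ factors through an
element of $S_M$. This is Theorem 2.3 and Lemma 2.2 of \cite{neet}; the latter is applied to a
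cardinal $\alpha$ for which $M$ is $\alpha$-compact.

4. A full subcategory of a presentable $\infty$-category that is closed under limits and filtered
colimits is reflective \cite[Theorem 1.1]{rs}.
\end{pr}

\subsection{Derived projective objects}\label{sdp}

\begin{defi}
The elements of $P_t=U_0\cap V_0$ are called {\it derived projective}. We say that $t$ has
{\it enough derived projectives} if each object of $\hrt$ is a quotient of $H_0P$ for some
$P\in P_t$.
\end{defi}

The next lemma is essentially contained in Proposition 5.1.4 and Theorem 5.2.2(I.1) of \cite{bon}.

\begin{lem}\label{ldp}
1. If $P\in P_t$ then $\cu(P,X)\cong\hrt(H_0P,H_0X)$ naturally in $X$, and $H_0P$ is projective.

2. If $t$ has enough derived projectives then $V_m\subset U_n\star V_{n+1}$ for all $m,n\in\z$.

3. If $\cu$ satisfies dual Brown representability and $t$ is cosmashing, then each projective
object of $\hrt$ is isomorphic to $H_0P$ for some $P\in P_t$.
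\end{lem}
\begin{proof}
1. Since $P$ is left orthogonal to $V_1$ and to $\cu_{t\le -1}$, we have
$\cu(P,X)\cong\cu(P,t_{\ge 0}X)\cong\cu(P,H_0X)\cong\hrt(H_0P,H_0X)$. This functor is homological,
hence exact on $\hrt$.

2. The case $m>n$ is trivial, and we use descending induction on $m$. Let $m\le n$ and
$X\in V_m$. By assertion 1 there is a morphism $P[m]\to X$, $P\in P_t$, that is epimorphic on
$H_m$. Its cone lies in $V_{m+1}$. Hence $X\in U_m\star U_n\star V_{n+1}\subset U_n\star V_{n+1}$.

3. Both halves of $t$ are closed under products, so $H_0$ preserves products. Thus for a
projective $A$ the functor $\hrt(A,H_0(-))$ is corepresented by some $P$. It kills $V_1$ and
$\cu_{t\le -1}$, so $P\in P_t$. Lastly, $H_0P\cong A$ by the Yoneda lemma.
\end{proof}

\section{A general criterion for adjacency}\label{scrit}

In this section $\cu$ is any triangulated category with countable coproducts, and $t$ is a
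$t$-structure on it. In \S\ref{slift} we lift projective objects of the heart without using
representability. In \S\ref{sdec} we construct weight decompositions.

Both proofs find an endomorphism that is close to being idempotent and pass to its telescope.
They are modelled on the splitting of idempotents in \cite[Proposition 1.6.8]{neebook} and on the
construction of adjoints from precovers in \cite[Proposition 1.4]{neeadj}.

\subsection{Lifting projective objects}\label{slift}

\begin{pr}\label{plift}
If $V_0$ is preenveloping, then each projective object $A$ of $\hrt$ is isomorphic to $H_0P$ for
some $P\in P_t$.
\end{pr}
\begin{proof}
Call a morphism $f:X\to Y$ {\it null} if $gf=0$ for every morphism $g$ from $Y$ to an element of
$V_1$. Null morphisms form a two-sided ideal. A null morphism into $Y$ factors through every
morphism $Y'\to Y$ whose cone lies in $V_1$.

For $Y\in V_0$, the fibre of a $V_1$-preenvelope of $Y$ gives a null morphism $Y'\to Y$ such that
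$Y'\in V_0$ and the cone lies in $V_1$. Doing this twice, we obtain null morphisms
$$Q'\xrightarrow{q}Q\xrightarrow{p}A$$
with $Q,Q'\in V_0$ and with cones in $V_1$. The cone of $pq$ also lies in $V_1$, so $p=pqr$ for
some $r:Q\to Q'$.

The morphism $H_0(p)$ is epimorphic, so it has a section $s:A\to H_0Q$. The canonical morphism
$c:Q\to H_0Q$ has its cone in $V_2$, and $sp$ is null. Hence $sp=ce_1$ for some $e_1:Q\to Q$.
Put $e=e_1qr$. Then $e$ is null and $ce=spqr=sp$. Thus $H_0(e)=s\circ H_0(p)$ is an idempotent
with image $A$.

Let $P\in V_0$ be the telescope of $e$. Take $Y\in V_0$ and $g:Q\to Y$. The morphism $g(e-e^2)$
is zero on $H_0$, so it factors through $t_{\ge 1}Y$. Since $e$ is null, $g(e-e^2)e=0$. Therefore
$(e^*)^2=(e^*)^3$ on $\cu(Q,Y)$, and $\varprojlim^1\cu(Q,Y)=0$ by the Mittag-Leffler criterion.
Moreover, $e^*=0$ on $\cu(Q,Y[1])$. By (\ref{emil}) we get $P\perp Y[1]$, so $P\in P_t$.

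Finally, let $Y\in\obj\hrt$. Then $Q\perp Y[-1]$, and (\ref{emil}) gives
$\cu(P,Y)\cong\varprojlim\hrt(H_0Q,Y)\cong\hrt(A,Y)$ naturally in $Y$. Hence $H_0P\cong A$.
\end{proof}

\subsection{Constructing weight decompositions}\label{sdec}

\begin{theo}\label{tcrit}
The following conditions are equivalent.

(i) There is a weight structure on $\cu$ adjacent to $t$.

(ii) $V_0$ is preenveloping and $\hrt$ has enough projectives.

(iii) $V_0$ is preenveloping and $t$ has enough derived projectives.
\end{theo}
\begin{proof}
Conditions (ii) and (iii) are equivalent by Proposition \ref{plift} and Lemma \ref{ldp}(1).

Assume (i). A decomposition of $M$ in $U_{-1}\star V_0$ gives a $V_0$-preenvelope of $M$. For
$A\in\obj\hrt$ take a triangle $P\to A\to Z\to P[1]$ with $P\in U_0$ and $Z\in V_1$. Then
$P\in V_0$, and $H_0P\to A$ is epimorphic. This proves (iii).

Now assume (iii) and fix an object $M$. We have to show that $M\in U_0\star V_1$.

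{\it Step 1: a presentation of $\cu(M,-)$ on $V_0$.} Let $a:M\to X$ be a $V_0$-preenvelope. Let
$b:X\to X'$ be the composite of the morphism from $X$ to a cone of $a$ with a $V_0$-preenvelope of
this cone. Then $ba=0$, and any $g:X\to Z$ with $Z\in V_0$ and $ga=0$ factors through $b$. Choose
a triangle
$$K\xrightarrow{k}X\xrightarrow{b}X'\to K[1]$$
and write $a=ka'$. For $Z\in V_0$ and $g:X\to Z$ we have shown that
\begin{equation}\label{egk} ga=0\implies gk=0.\end{equation}

{\it Step 2: an endomorphism of $X$.} The object $K$ lies in $V_{-1}$. So Lemma \ref{ldp}(2) gives
a triangle
$$L\to K\xrightarrow{u}N\to L[1],\qquad L\in U_{-1},\quad N\in V_0.$$
Since $L\perp X$, we have $k=k'u$ for some $k':N\to X$. Since $a$ is a preenvelope, $ua'=va$ for
some $v:X\to N$. Put $e=k'v$. Then $ea=k'ua'=a$.

Let $Z\in V_1$, and let $g:X\to Z$ satisfy $ga=0$. By (\ref{egk}) we have $gk'u=0$, so $gk'$
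factors through $L[1]\in U_0$. Hence $gk'=0$, and so $ge=0$.

Thus on $\cu(X,Z)$, $Z\in V_1$, we have $a^*e^*=a^*$ and $\ke a^*\subset\ke e^*$. In particular,
$e^*(1-e^*)=0$, that is, $e^*$ is idempotent there. As $a^*$ is surjective, it maps $\imm e^*$
bijectively onto $\cu(M,Z)$.

{\it Step 3: the telescope.} Let $T\in V_0$ be the telescope of $e$, and let $f$ be the composite
$M\xrightarrow{a}X\to T$. For $Z\in V_1$ the tower $(\cu(X,Z),e^*)$ has limit $\imm e^*$ and zero
$\varprojlim^1$. So (\ref{emil}) shows that $f^*:\cu(T,Z)\to\cu(M,Z)$ is surjective for $Z\in V_1$
and bijective for $Z\in V_2$.

Let $F$ be a fibre of $f$. For $Z\in V_1$ consider the exact sequence
$$\cu(T,Z)\to\cu(M,Z)\to\cu(F,Z)\to\cu(T,Z[1])\to\cu(M,Z[1]).$$
Its first arrow is surjective and its last arrow is injective, so $F\perp Z$. Hence $F\in U_0$.
By Lemma \ref{ldp}(2) we conclude that
$M\in U_0\star V_0\subset U_0\star U_0\star V_1=U_0\star V_1$.
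\end{proof}

\begin{rema}\label{rcrit}
1. A weight structure adjacent to a $t$-structure is smashing, since $V_0$ is closed under
coproducts. Hence Theorem \ref{tcrit} and Proposition \ref{pquote}(1) give Theorem \ref{tmain}(I).

2. If $V_0$ is preenveloping then it is closed under existing products. Indeed, a product of its
elements is a retract of any of its $V_0$-preenvelopes.

3. Dually, in a category with countable products there is a weight structure with
$\cu_{w\le 0}=\cu_{t\le 0}$ if and only if $\cu_{t\le 0}$ is precovering and $\hrt$ has enough
injectives.
\end{rema}

\section{Well generated and presentable categories}\label{swg}

We now replace the existence of preenvelopes by closure under products. In \S\ref{swgt} we do this
for well generated categories, assuming that a set of generators is available either for $t$ or
for its heart. In \S\ref{sdeco} we study the class $U_0$ in a presentable stable $\infty$-category.
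In \S\ref{skap} we deduce that the required generators exist automatically there.

\subsection{The well generated case}\label{swgt}

In this subsection $\cu$ is well generated, and $\cg$ is a set of objects with $\cg^\perp=\{0\}$.

\begin{lem}\label{lgen}
1. Let $S\subset V_0$. Suppose that each non-zero $X\in V_0$ receives a non-zero morphism from an
element of $\bigcup_{i\ge 0}S[i]$. Then $S$ generates $t$.

2. Suppose that $V_\infty$ is preenveloping, and that each non-zero object of $\hrt$ receives a
non-zero morphism from an element of a fixed set $S\subset P_t$. Then $t$ is generated by a set.

3. If $t$ is cosmashing and $\cu$ satisfies dual Brown representability, then $V_\infty$ is
preenveloping.
\end{lem}
\begin{proof}
1. For $N\in S$ and $i\ge 0$ we have $\cu(N[i],X)\cong\cu(N[i],t_{\ge 0}X)$. So all these groups
vanish if and only if $t_{\ge 0}X=0$.

2. Add to $S$ the targets of $V_\infty$-preenvelopes of the elements of $\cg$. We check the
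assumption of assertion 1 for $0\ne X\in V_0$. If $X\in V_\infty$, a non-zero morphism from an
element of $\cg$ to $X$ factors through one of the added objects. Otherwise $H_iX\ne 0$ for the
largest $i$ with $X\in V_i$, and Lemma \ref{ldp}(1) applies.

3. The class $V_\infty$ gives a triangulated subcategory closed under products. For an object $X$
let $\Gamma X$ be a homotopy limit of the tower $(t_{\ge m}X)_{m\ge 0}$. For each $n\ge 0$ it is a
fibre of an endomorphism of $\prod_{m\ge n}t_{\ge m}X\in V_n$. Hence $\Gamma X\in V_\infty$.

If $N\in V_\infty$, then the tower $\cu(N,t_{\ge m}X)$ is constant with value $\cu(N,X)$. So
$\cu(N,\Gamma X)\cong\cu(N,X)$. Thus $\Gamma$ is right adjoint to the embedding of $V_\infty$, and
therefore it is exact and preserves products.

It follows that for any $M$ the functor $\cu(M,\Gamma(-))$ is corepresented by some $M'$. As
$\Gamma$ kills every $\cu_{t\le n}$, we have $M'\in V_\infty$. The functors $\cu(M',-)$ and
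$\cu(M,-)$ are isomorphic on $V_\infty$, and this gives the preenvelope $M\to M'$.
\end{proof}

\begin{theo}\label{twg}
Consider the following conditions on a $t$-structure on a well generated category $\cu$.

(i) There is a weight structure adjacent to $t$.

(ii) $t$ is cosmashing and generated by a set, and $\hrt$ has enough projectives.

(iii) $t$ is cosmashing, and $\hrt$ has a projective generator.

Then (i)$\iff$(ii)$\implies$(iii). If $\cu$ satisfies dual Brown representability, then all three
conditions are equivalent.
\end{theo}
\begin{proof}
Assume (ii). Given $M$, take $S_M$ as in Proposition \ref{pquote}(3). The morphism
$M\to\prod_{N\in S_M}N^{\cu(M,N)}$ is a $V_0$-preenvelope. So (i) holds by Theorem \ref{tcrit}.

Assume (i). By Theorem \ref{tcrit} and Remark \ref{rcrit}(2), $t$ is cosmashing, $\hrt$ has enough
projectives, and $V_0$ is preenveloping. Let $S$ consist of the targets of $V_0$-preenvelopes of
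the elements of $\cg$. Each non-zero $X\in V_0$ receives a non-zero morphism from an element of
$S$. Hence $S$ generates $t$, and (ii) holds.

Next, for $N\in S$ choose an epimorphism $A_N\to H_0N$ with $A_N$ projective. The coproduct of the
$A_N$ in $\hrt$ (that is, $H_0$ of their coproduct in $\cu$) is projective and maps non-trivially
to each non-zero object of $\hrt$. So it is a generator, and (iii) holds.

Lastly, assume (iii) and dual Brown representability. The projective generator lifts to $P_t$ by
Lemma \ref{ldp}(3). Then Lemma \ref{lgen}(2,3) gives (ii).
\end{proof}

\subsection{The left orthogonal of a cosmashing aisle}\label{sdeco}

Until the end of \S\ref{swg}, $\cu$ is the homotopy category of a presentable stable
$\infty$-category $\cc$, and $t$ is a cosmashing $t$-structure on $\cu$. We do not assume that $t$
is generated by a set. Diagrams and colimits are taken in $\cc$, and $Y/X$ denotes the cofibre of a
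given map $X\to Y$. The class $V_0$ is closed under all colimits and products.

Fix an infinite cardinal $\mu$ such that $\cc$ is generated by $\mu^+$-compact objects, and call
these objects {\it small}. Small objects are closed under shifts and under colimits of size at most
$\mu$. If $N$ is small, then $\cu(N,-)$ preserves $\mu^+$-directed colimits. We write
$[\Lambda]^{<\omega}$ and $[\Lambda]^{\le\mu}$ for the posets of subsets of $\Lambda$ that are
finite, respectively of cardinality at most $\mu$.

\begin{defi}
A {\it presentation} of an object $M$ is a diagram $(M_F)_{F\in[\Lambda]^{<\omega}}$ of small
objects with colimit $M$. For any $a\subset\Lambda$ we put
$M_a=\colim_{F\in[a]^{<\omega}}M_F$.

Given a function $\phi:[\Lambda]^{<\omega}\to[\Lambda]^{\le\mu}$, we call $a\subset\Lambda$
{\it $\phi$-closed} if $\phi(F)\subset a$ for all finite $F\subset a$.
\end{defi}

The functor $a\mapsto M_a$ takes directed unions to colimits. Every object has a presentation.
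Indeed, it is a colimit of small objects over a directed poset $\Lambda$, and by induction on $|F|$
one can choose a monotone, hence cofinal, map $[\Lambda]^{<\omega}\to\Lambda$ that sends each $F$
to an upper bound of $F$.

The following well-known statement is a form of Eklof's lemma; cf.\ \cite[Appendix A]{np}.

\begin{lem}\label{lekl}
Let $(M_\xi)_{\xi\le\lambda}$ be a chain in a stable $\infty$-category with
$M_\delta=\colim_{\xi<\delta}M_\xi$ for all limit ordinals $0<\delta\le\lambda$. If $M_0\perp Z$ and
$M_{\xi+1}/M_\xi\perp Z$ for all $\xi<\lambda$, then $M_\lambda\perp Z$.
\end{lem}
\begin{proof}
Given $M_\lambda\to Z$, choose compatible null-homotopies of its restrictions to the $M_\xi$ by
transfinite induction. The obstruction at a successor step is a morphism $M_{\xi+1}/M_\xi\to Z$, so
it vanishes. At a limit step the earlier choices glue.
\end{proof}

The next lemma is the key point. The idea of mapping into a reduced product of all counterexamples
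comes from the work of \v Saroch and \v S\v tov\'\i\v cek on cotorsion pairs of modules
\cite{ss,sar}. We apply it to subsets of all cardinalities at once, so that singular compactness is
not needed.

\begin{lem}\label{lkey}
Let $M\in U_0$ be given with a presentation. Then there is a function
$\phi:[\Lambda]^{<\omega}\to[\Lambda]^{\le\mu}$ such that $\cu(M,Z)\to\cu(M_a,Z)$ is surjective for
every $\phi$-closed $a$ and every $Z\in V_0$.

Consequently, if $a\subset a'$ are $\phi$-closed, then $M_a$ and $M_{a'}/M_a$ belong to $U_0$.
\end{lem}
\begin{proof}
Let $B$ be the set of those $a\subset\Lambda$ for which surjectivity fails for some $Z\in V_0$. For
each $a\in B$ choose $Z_a\in V_0$ and a morphism $f_a:M_a\to Z_a$ that does not extend to $M$. We
look for $\phi$ such that no element of $B$ is $\phi$-closed.

Put $E=[\Lambda]^{<\omega}$ and $D=[\Lambda]^{\le\mu}$. For $a\in B$ let $R^a:D\to\cc$ be the right
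Kan extension of the constant diagram $Z_a$ on $[a]^{\le\mu}$. So $R^a_b=Z_a$ if $b\subset a$, and
$R^a_b=0$ otherwise. Put
$$R=\prod_{a\in B}R^a,\qquad R_\infty=\colim_{b\in D}R_b.$$
The restriction $R^a|_E$ is the right Kan extension of the constant diagram on $[a]^{<\omega}$.
Hence a map of diagrams $M_\bullet\to R^a|_E$ is the same thing as a map $M_a\to Z_a$. So the $f_a$
define a map $f:M_\bullet\to R|_E$. Composing it with the maps $R_F\to R_\infty$, we get
$\bar f:M\to R_\infty$.

The fibre of $R_\emptyset=\prod_{a\in B}Z_a\to R_\infty$ is the colimit over $b\in D$ of the objects
$\prod_{a\in B,\,b\not\subset a}Z_a$. So it belongs to $V_0$. As $M\perp V_1$, the morphism $\bar f$
lifts to some $(g_a):M\to\prod_{a\in B} Z_a$. Replace each $f_a$ by $f_a-g_a|_{M_a}$. The new $f_a$
still does not extend to $M$, so it is non-zero; but now $\bar f=0$. Therefore $f$ lifts to a map
$M_\bullet\to Q|_E$, where $Q_b$ is the fibre of $R_b\to R_\infty$. Note that
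$\colim_{b\in D}Q_b=0$.

We construct a monotone map $\phi:E\to D$ with $F\subset\phi(F)$, together with a null-homotopy of
the composite $M_\bullet\to Q|_E\to Q\circ\phi$, by induction on $|F|$. Suppose that both are defined
on the proper subsets of $F$. Choose $b\in D$ containing $F$ and all $\phi(G)$ for $G\subsetneq F$,
and put $L_F=\colim_{G\subsetneq F}M_G$. The data already chosen form a null-homotopy of
$L_F\to M_F\to Q_b$, and so they give a morphism $o:M_F/L_F\to Q_b$. They extend to $F$, with
$\phi(F)=b'\supset b$, precisely when $o$ becomes zero in $Q_{b'}$. Such a $b'$ exists, because
$M_F/L_F$ is small, $D$ is $\mu^+$-directed, and $\colim Q=0$.

It follows that $M_\bullet\xrightarrow{f}R|_E\to R\circ\phi$ is null-homotopic. Suppose that $a\in B$
is $\phi$-closed. On $[a]^{<\omega}$ the map $R^a|_E\to R^a\circ\phi$ is the identity of the constant
diagram $Z_a$. So the $a$th component of our null-homotopy shows that $f_a=0$, which is a
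contradiction.

For the last statement take $Z\in V_1$. The groups $\cu(M_a,Z)$ and $\cu(M_{a'},Z)$ are quotients of
$\cu(M,Z)=0$. The map $\cu(M_{a'},Z[-1])\to\cu(M_a,Z[-1])$ is surjective, since $Z[-1]\in V_0$. Hence
$M_{a'}/M_a\perp Z$.
\end{proof}

\begin{pr}\label{pdeco}
Let $S_0$ be the class of small objects that belong to $U_0$. Then $U_0\perp S_0^\perp$.
\end{pr}
\begin{proof}
Let $Z\in S_0^\perp$, and let $M\in U_0$ be given with a presentation. We prove $M\perp Z$ by
induction on $\lambda=|\Lambda|$. If $\lambda\le\mu$, then $M\in S_0$.

Let $\lambda>\mu$. Take $\phi$ as in Lemma \ref{lkey} and identify $\Lambda$ with $\lambda$. For
$\xi\le\lambda$ let $a_\xi$ be the smallest $\phi$-closed set containing all ordinals less than $\xi$.
These sets form a continuous chain with $a_\lambda=\Lambda$, and
$|a_\xi|\le\mu+|\xi|<\lambda$ for $\xi<\lambda$.

The objects $M_{a_0}$ and $M_{a_{\xi+1}}/M_{a_\xi}$ lie in $U_0$ and have presentations with index
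sets of cardinality less than $\lambda$. For the second of them take the diagram
$F\mapsto M_F/M_{F\cap a_\xi}$, $F\in[a_{\xi+1}]^{<\omega}$. By induction these objects are left
orthogonal to $Z$, and Lemma \ref{lekl} applies.
\end{proof}

\subsection{A Kaplansky-type theorem, and adjacency in the presentable case}\label{skap}

Kaplansky's theorem says that projective modules are sums of countably generated ones. The
following analogue suffices for our purposes.

\begin{pr}\label{pkap}
There is a cardinal $\nu$, depending only on $\cc$, such that each $P\in P_t$ is a directed colimit
of $\nu^+$-compact objects that are retracts of $P$.
\end{pr}
\begin{proof}
Choose an infinite $\nu$ with $\nu^\mu=\nu$ that bounds the number of isomorphism classes of small
objects and the cardinalities of all morphism groups between them. Fix a presentation of $P$, and
take $\phi$ as in Lemma \ref{lkey}.

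Let $b\in[\Lambda]^{\le\mu}$, $N\in S_0$, and $x:N\to P_b[1]$. Since $N$ is small and $N\perp P[1]$,
the morphism $x$ becomes zero in $P_{b'}[1]$ for some $b'\in[\Lambda]^{\le\mu}$ containing $b$. The
object $P_b$ is small, so up to isomorphism there are at most $\nu$ pairs $(N,x)$. Let $\psi(b)$ be
the union of the corresponding sets $b'$; then $|\psi(b)|\le\nu$.

Call $a\subset\Lambda$ {\it good} if $|a|\le\nu$, $a$ is $\phi$-closed, and $\psi(b)\subset a$ for all
$b\in[a]^{\le\mu}$. Since $\nu^\mu=\nu$, any subset of cardinality at most $\nu$ can be closed up to a
good one in $\mu^+$ steps. Hence the good sets form a directed family with union $\Lambda$, and $P$ is
the colimit of the corresponding $\nu^+$-compact objects $P_a$.

Let $a$ be good. For $N\in S_0$ we have
$$\cu(N,P_a[1])=\colim_{b\in[a]^{\le\mu}}\cu(N,P_b[1])=0.$$
So $P_a[1]\in S_0^\perp$. Moreover, $P/P_a\in U_0$ by Lemma \ref{lkey}. By Proposition \ref{pdeco} the
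connecting morphism $P/P_a\to P_a[1]$ is zero. Thus $P_a$ is a retract of $P$.
\end{proof}

\begin{theo}\label{tpres}
Let $\cu$ be the homotopy category of a presentable stable $\infty$-category, and let $t$ be any
$t$-structure on $\cu$.

1. There is a weight structure adjacent to $t$ if and only if $t$ is cosmashing and has enough derived
projectives.

2. Assume that $\cu$ satisfies dual Brown representability; this holds if $\cu$ is compactly generated.
Then there is a weight structure adjacent to $t$ if and only if $t$ is cosmashing and $\hrt$ has enough
projectives.
\end{theo}
\begin{proof}
1. The conditions are necessary by Theorem \ref{tcrit} and Remark \ref{rcrit}(2).

Conversely, assume that they hold. Let $S$ be a set of representatives of the $\nu^+$-compact elements
of $P_t$. For $0\ne A\in\obj\hrt$ there is $P\in P_t$ with $\cu(P,A)\ne 0$. Write $P=\colim P_a$ as in
Proposition \ref{pkap}; the retracts $P_a$ lie in $P_t$. The spaces $\map(P_a,A)$ are discrete, because
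$P_a\in V_0$ and $A\in\cu_{t\le 0}$. Their limit $\map(P,A)$ is not contractible, so $\cu(P_a,A)\neq 0$
for some $a$. Thus $A$ receives a non-zero morphism from an element of $S$.

Next, $V_\infty$ is a stable subcategory closed under products and coproducts, and therefore under all
limits and colimits. By Proposition \ref{pquote}(4) it is reflective, hence preenveloping. So $t$ is
generated by a set by Lemma \ref{lgen}(2), and Theorem \ref{twg} applies.

2. Combine assertion 1 with Lemma \ref{ldp}(1,3).
\end{proof}

This completes the proof of Theorem \ref{tmain}.

\section{Counterexamples}\label{sex}

In \S\ref{sex1} we show that $(*)$ fails under Brown representability. In \S\ref{sex2} we use a weakly
compact cardinal to show that adding dual Brown representability does not help.

\subsection{Brown representability is not enough}\label{sex1}

We start from a standard representability argument; cf.\ \cite[\S4]{rou}.

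\begin{lem}\label{lbrown}
Let $\cu$ have coproducts and let $\cg$ be a shift-stable set of objects. Suppose that the smallest
thick subcategory containing all coproducts of elements of $\cg$ is $\cu$ itself. Then $\cu$ satisfies
Brown representability.
\end{lem}
\begin{proof}
Let $H$ be a cohomological functor that turns coproducts into products. Put
$Y_0=\coprod_{G\in\cg,\,x\in H(G)}G$, and let $y_0\in H(Y_0)$ be the tautological element. Given
$(Y_m,y_m)$, let $Y_{m+1}$ be a cone of the morphism $\coprod G\to Y_m$ formed by all $G\to Y_m$,
$G\in\cg$, that pull $y_m$ back to zero. Extend $y_m$ to $y_{m+1}\in H(Y_{m+1})$.

The transformation $\colim_m\cu(-,Y_m)\to H$ is bijective on coproducts of elements of $\cg$. Both
functors are cohomological, so it is bijective everywhere. The $y_m$ extend to an element of $H(Y)$,
where $Y$ is the homotopy colimit of the $Y_m$. So our isomorphism factors through $\cu(-,Y)$. Thus $H$
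is a retract of a representable functor, and it is representable because idempotents split in $\cu$.
\end{proof}

\begin{theo}\label{tex1}
There are a triangulated category $\cu$ satisfying Brown representability and a non-degenerate
cosmashing $t$-structure on $\cu$ such that $\hrt$ has a projective generator and no weight structure
is adjacent to $t$.
\end{theo}
\begin{proof}
As in Freyd's example, which is used in \cite{cn}, we consider vector spaces with a proper class of
operations. Here the operations are arranged so that free objects exist.

{\it Step 1: an abelian category.} Let $k=\mathbb F_2$, and let $\lambda$ range over the infinite
strong limit cardinals. For a vector space $X$ put
$$\Theta_\lambda X=X^\lambda/\{\text{families that span a subspace of dimension}<\lambda\}.$$
This is an additive, hence exact, functor of $X$. It vanishes if $\dim X<\lambda$, so
$\Theta X=\bigoplus_\lambda\Theta_\lambda X$ is a set. Let $\bu$ be the category of vector spaces $X$
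equipped with a linear map $\sigma=(\sigma_\lambda):\Theta X\to X$. It is abelian and has products, and
the forgetful functor is exact and preserves products.

Any subset of $X\in\obj\bu$ of cardinality at most $2^\lambda$ lies in a subspace of cardinality at most
$2^\lambda$ that is closed under all $\sigma_{\lambda'}$ with $\lambda'\le\lambda$. This subspace is a
subobject, since $\lambda'>\lambda$ implies $\lambda'>2^\lambda$. By the adjoint functor theorem, $\bu$
has free objects on all sets. Hence the free object $G$ on one element is a projective generator, and
coproducts of projective objects exist.

Every extension in $\bu$ splits as an extension of vector spaces. So there is a surjection
$\homm_k(\Theta X,Y)\to\ext^1_{\bu}(X,Y)$, natural in $Y$. Thus $\ext^1_{\bu}(X,-)$ preserves
epimorphisms, and $\bu$ has global dimension at most one.

Let $\cw$ be the stable $\infty$-category of complexes of projective objects of $\bu$. Each such complex
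is a direct sum of two-term complexes, so it is a cone of a morphism between coproducts of shifted
projective objects. It follows that the homotopy category of $\cw$ is $D(\bu)$. It has coproducts, and it
has products, which are computed termwise in $D(\bu)$.

{\it Step 2: a functor that is not corepresentable.} For a complex $X$ over $\bu$ consider the tower
$$\cdots\to X^{\lambda^{n+1}}\to(\Theta_\lambda X)^{\lambda^n}\xrightarrow{\sigma_\lambda}
X^{\lambda^n}\to\cdots\to\Theta_\lambda X\xrightarrow{\sigma_\lambda}X,$$
where $\lambda^n$ is the set of $n$-tuples. Let $\Psi_\lambda X$ be the homotopy limit of the subtower
$((\Theta_\lambda X)^{\lambda^n})_n$, given by the usual shifted cone of an endomorphism of
$\prod_n(\Theta_\lambda X)^{\lambda^n}$. This is a dg functor that preserves quasi-isomorphisms, and
$\Psi_\lambda X=0$ for all sufficiently large $\lambda$. It is naturally quasi-isomorphic to the homotopy
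limit of the subtower $(X^{\lambda^n})_n$, so it preserves products up to quasi-isomorphism.

Hence $\Psi=\prod_\lambda\Psi_\lambda$ is an exact functor $\cw\to\mathcal D(k)$ that preserves products.
It sends objects with homology in degrees $\le 0$ to objects of the same kind.

For each $\lambda$ there is $X\in\obj\bu$ with $H_0\Psi_\lambda X=\varprojlim X^{\lambda^n}\ne 0$. Indeed,
let $X$ have a basis $e_s$ indexed by the finite sequences $s$ of elements of $\lambda$. The classes of the
families $(e_{s\alpha})_{\alpha<\lambda}$ are linearly independent in $\Theta_\lambda X$, so we may let
$\sigma_\lambda$ send them to the $e_s$. Then $((e_s)_{s\in\lambda^n})_n$ is a non-zero element of the limit.

Since $\Psi_\lambda M=0$ for any given $M$ and all large $\lambda$, we obtain the following.
\begin{quote}
$(\dagger)$\quad There is no $M\in\obj\cw$ with an element $m\in H_0\Psi M$ such that every element of every
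$H_0\Psi X$, $X\in\obj\bu$, is the image of $m$ under a morphism $M\to X$.
\end{quote}

{\it Step 3: gluing.} Let $\cc$ be the stable $\infty$-category of triples
$(X\in\cw,\ N\in\mathcal D(k),\ N\to\Psi X[-1])$, and let $\cu$ be its homotopy category. We write $(X,N)$ for
such a triple. Coproducts and products are computed componentwise, and
\begin{equation}\label{emap}
\map((X,N),(X',N'))=\map(X,X')\times_{\map(N,\Psi X'[-1])}\map(N,N').
\end{equation}
There are triangles $(X,0)\to(X,N)\to(0,N)$. So by Step 1, Lemma \ref{lbrown} applies to the set of shifts of
$(G,0)$ and $(0,k)$. Thus $\cu$ satisfies Brown representability.

Let $\cu_{t\ge 0}$ (resp.\ $\cu_{t\le 0}$) consist of the triples for which both $X$ and $N$ have homology only
in degrees $\ge 0$ (resp.\ $\le 0$). This is a $t$-structure. Indeed, orthogonality follows from (\ref{emap}).
Truncations are taken componentwise, since $N\to\Psi(t_{\le 0}X)[-1]$ factors through $t_{\le 0}N$. This
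$t$-structure is non-degenerate and cosmashing.

For $X\in\obj\bu$ and a vector space $N$ the space $\map(N,\Psi X[-1])$ is contractible. Hence $\hrt$ is the
product of $\bu$ with the category of vector spaces, and it has a projective generator.

Put $K=(0,k[-2])$. By (\ref{emap}) we have $\cu(K,(X,0))\cong H_0\Psi X$ naturally in $X$. Suppose that $K$ has a
$V_0$-preenvelope $K\to Y$, and write $H_0Y=(M,0)\oplus(0,N)$. Let $X\in\obj\bu$. Any morphism $Y\to(X,0)$ factors
through $H_0Y$, and hence through $(M,0)$. Therefore every morphism $K\to(X,0)$ factors through the composite
$K\to Y\to(M,0)$, contrary to $(\dagger)$. So $V_0$ is not preenveloping, and $t$ has no adjacent weight structure.
\end{proof}

\begin{rema}
By $(\dagger)$, the product-preserving homological functor $(X,N)\mapsto H_0\Psi X$ is not corepresentable. So $\cu$
has products and coproducts and satisfies Brown representability, but not its dual. The lack of an example separating
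these two properties was pointed out in \cite{modoi}.
\end{rema}

\subsection{Both representability properties are not enough}\label{sex2}

Let $\kappa$ be a {\it weakly compact} cardinal. This means that $\kappa$ is (uncountable and) strongly inaccessible,
and that every tree of height $\kappa$ whose levels have cardinality less than $\kappa$ has a cofinal branch.

Fix a field $k$, and let $\au$ be the category of inverse systems of vector spaces indexed by $\kappa$. Recall from
\cite{jen} that $\varprojlim^nY$ is the $n$th cohomology of the complex
$$C^n(Y)=\prod_{\alpha_0<\dots<\alpha_n<\kappa}Y(\alpha_0)$$
with the usual alternating differential. Vanishing theorems for the cohomology of weakly compact cardinals can be found
in \cite{blh}. We need the following additivity statement.

\begin{pr}\label{padd}
The functors $\varprojlim^n$ on $\au$ commute with all direct sums.
\end{pr}
\begin{proof}
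The map $\bigoplus_i\varprojlim^nY_i\to\varprojlim^n\bigoplus_iY_i$ is injective, as one sees by projecting to the
summands. So let $c=(c_i)_{i\in I}$ be an $n$-cocycle with values in $\bigoplus_{i\in I} Y_i$. We have to show that it is
cohomologous to a cocycle with finitely many non-zero components.

For an $(n+1)$-element set $u\subset\kappa$ let $s(u)$ be the finite set $\{i:c_i(u)\ne 0\}$. We may assume that
$|I|\le\kappa$.

{\it Step 1: extending filters.} Call a family of at most $\kappa$ subsets of $\kappa$ {\it large} if any intersection of
fewer than $\kappa$ of its members has cardinality $\kappa$. We recall the argument of Keisler and Tarski showing that,
given sets $X_\xi\subset\kappa$ for $\xi<\kappa$, a large family $\{W_\xi\}_{\xi<\kappa}$ extends to a large family that
contains each $X_\xi$ or its complement.

Write $X^+=X$ and $X^-=\kappa\setminus X$. Consider the tree of those sign sequences $(\epsilon_\xi)_{\xi<\delta}$,
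$\delta<\kappa$, for which $\bigcap_{\xi<\delta}(W_\xi\cap X_\xi^{\epsilon_\xi})$ has cardinality $\kappa$. Since $\kappa$ is
inaccessible, its levels are non-empty and have cardinality less than $\kappa$. A cofinal branch gives the extension.

{\it Step 2: supports of shorter tuples.} We define finite sets $s(u)$ for $|u|=m$ by descending induction on
$m=n,\dots,0$, enlarging a large family $\uu$ (initially $\{\kappa\}$) at each step. For $|u|=m$, $i\in I$, and
$r\in\mathbb N$ put
$$X_{u,i}=\{\gamma>u:\ i\in s(u\cup\{\gamma\})\},\qquad X'_{u,r}=\{\gamma>u:\ |s(u\cup\{\gamma\})|\le r\},$$
where $\gamma>u$ means that $\gamma$ exceeds all elements of $u$. Enlarge $\uu$ so that it contains each of these sets or
its complement, and put $s(u)=\{i:X_{u,i}\in\uu\}$.

The complements of the $X'_{u,r}$, $r\in\mathbb N$, have bounded intersection. So $X'_{u,r}\in\uu$ for some $r$. Then
$|s(u)|\le r$, because any finitely many members of $\uu$ meet.

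{\it Step 3: a homotopy for each $i$.} We define a strictly increasing function $\phi_i:\kappa\to\kappa$ with
$\phi_i\alpha>\alpha$ by recursion. Given $\alpha$, take $\delta<\kappa$ greater than $\alpha$ and than all $\phi_i\beta$ for
$\beta<\alpha$. Choose $\phi_i\alpha\ge\delta$ outside all the sets $X_{u,i}$ with $u\subset\delta$, $|u|\le n$, and
$i\notin s(u)$. This is possible, since their complements are fewer than $\kappa$ members of $\uu$.

Removing the last entry repeatedly, we see that for increasing tuples
\begin{align}
i\in s(\alpha_0,\dots,\alpha_l,\phi_i\alpha_l,\dots,\phi_i\alpha_{n-1})&\implies i\in s(\alpha_0,\dots,\alpha_l),\label{es1}\\
i\in s(\phi_i\alpha_0,\dots,\phi_i\alpha_n)&\implies i\in s(\emptyset).\label{es2}
\end{align}
Let $c'_i(\alpha_0,\dots,\alpha_n)$ be the image of $c_i(\phi_i\alpha_0,\dots,\phi_i\alpha_n)$ in $Y_i(\alpha_0)$. Put
$$b_i(\alpha_0,\dots,\alpha_{n-1})=\sum_{l=0}^{n-1}(-1)^l\,c_i(\alpha_0,\dots,\alpha_l,\phi_i\alpha_l,\dots,\phi_i\alpha_{n-1}).$$
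The standard prism identity gives $c_i'-c_i=db_i$ (for $n=0$ it gives $c'_i=c_i$). By (\ref{es1}), on each tuple only finitely
many $b_i$ are non-zero. So $(b_i)$ is a cochain with values in $\bigoplus Y_i$, and $c$ is cohomologous to $(c_i')$. By
(\ref{es2}), $c'_i=0$ for all $i$ outside the finite set $s(\emptyset)$.
\end{proof}

\begin{theo}\label{tex2}
Let $\kappa$ be weakly compact, and let $\du$ be the derived category of inverse systems of vector spaces indexed by the
ordinal $\kappa+1$. Then there is a $t$-structure on the compactly generated category $\du$ such that $\hrt\simeq\au$, the
class $\du_{t\le 0}$ is closed under coproducts, and no weight structure on $\du$ satisfies $\du_{w\le 0}=\du_{t\le 0}$.

Consequently, the opposite $t$-structure on $\cu=\du\opp$ violates $(*)$.
\end{theo}
\begin{proof}
The representable systems are compact generators of $\du$. The restriction functor $j^*:\du\to D(\au)$ has a fully faithful
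right adjoint $j_*$, with $(j_*Y)(\alpha)=Y(\alpha)$ for $\alpha<\kappa$ and $(j_*Y)(\kappa)=R\varprojlim Y$. Using the standard
$t$-structure on $D(\au)$, put
$$\du_{t\ge 0}=\{X:\ j^*X\in D(\au)_{\ge 0}\},\qquad\du_{t\le 0}=j_*(D(\au)_{\le 0}).$$
This is a $t$-structure: orthogonality follows from the adjunction, and decompositions are given by the morphisms
$X\to j_*(t_{\le -1}j^*X)$. Its heart is $j_*\au\simeq\au$.

For $Y\in D(\au)_{\le 0}$ there is a first quadrant spectral sequence
$\varprojlim^pH_{-q}Y\Rightarrow H_{-p-q}R\varprojlim Y$. So Proposition \ref{padd} shows that $j_*$ preserves coproducts of
objects of $D(\au)_{\le 0}$. Hence $\du_{t\le 0}$ is closed under coproducts.

For $\alpha\le\kappa$ let $E_\alpha$ be the system that equals $k$, with identical transition maps, at all $\beta<\alpha$, and is
zero at the remaining $\beta\le\kappa$. These systems form a continuous chain of subobjects with $E_0=0$. Filtered colimits are
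exact, so the chain is also continuous in the derived $\infty$-category.

For $\alpha<\kappa$ the quotient $E_{\alpha+1}/E_\alpha$ is concentrated at $\alpha$. Its value at $\kappa$ is zero, and so is
the derived limit of its restriction to $\kappa$. Thus it belongs to $\du_{t\le 0}$. On the other hand, $E_\kappa(\kappa)=0$ while
$\varprojlim j^*E_\kappa=k$. Hence $E_\kappa\notin\du_{t\le 0}$. By Lemma \ref{lekl}, the class $\du_{t\le 0}$ is not the left
orthogonal of any class. In particular, it does not equal $\du_{w\le 0}$ for any $w$.

Lastly, $\au$ is a Grothendieck category. So the opposite $t$-structure on $\du\opp$ is cosmashing, its heart $\au\opp$ has a
projective generator, and it has no adjacent weight structure.
\end{proof}

By Proposition \ref{pquote}(2), the category $\du\opp$ satisfies both Brown representability and its dual. This completes the
proof of Theorem \ref{tcounter}.

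\section{Further remarks}\label{smore}

We relate the last example to the literature and say what remains open.

\begin{rrema}
1. In Theorem \ref{tex2} the localizing subcategory $\tilde{\cu}$ generated by $\cu_{t\ge 0}$ is $(j_*D(\au))\opp$, because each
object of $D(\au)$ is the homotopy limit of its truncations. The weight structure of \cite[Theorem 5.2.2(II)]{bon} exists on
$\tilde{\cu}$, but it does not extend to a weight structure on $\cu$ adjacent to $t$. Thus, unless weakly compact cardinals are
inconsistent, the problem in Remark 5.3.4(2) of ibid.\ cannot be solved without a further hypothesis such as those of
Theorem \ref{tmain}.

2. In \cite[\S3.3]{ang} a result of \cite{bpgws} is quoted as saying that $(*)$ holds whenever $\tilde{\cu}$ satisfies dual Brown
representability. The category $\tilde{\cu}$ above does satisfy it. So that statement has to be read as providing a weight
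structure on $\tilde{\cu}$ only.
\end{rrema}

\begin{rrema}\label{ropen}
We have not settled the following three points.

1. We do not know whether $(*)$ holds for compactly generated categories that have no enhancement. By Theorem \ref{twg}, the only
question is whether the heart has a generator.

2. We do not know whether $(*)$ holds for presentable stable $\infty$-categories when dual Brown representability is not assumed.
By Theorems \ref{twg} and \ref{tpres}, a counterexample could not be generated by a set, and its heart would contain a projective
object that does not lift to $P_t$.

3. We do not know whether the large cardinal can be removed from Theorem \ref{tcounter}(2).
\end{rrema}

\end{document}
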